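\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{MainCor}{Corollary}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}{\triangleright}

\begin{document}
\title{Rigidity of projective representations for compact quantum groups of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the actions on type I factors of the $q$-deformation $G_q$ of a simply connected compact semisimple Lie group. To each Galois co-object for $G_q$ we attach a labeling of the Dynkin diagram by $-1$, $0$ and $1$. We determine which labelings occur, and show that the co-object is induced from the Levi subgroup on which its labeling is supported. If $G$ is simple of rank at least two, the only non-trivial Galois co-object which is not induced from a proper Levi subgroup is a single one in type $B_n$. In particular, the reflection technique which produces the extended quantum $SU(1,1)$ cannot reach $\mathfrak{su}(p,p')$ for $p,p'\geq1$ and $p+p'\geq3$.
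\end{abstract}

\noindent AMS 2020 \emph{Mathematics subject classification}: 17B37, 20G42, 46L67

\section*{Introduction}

A simply connected compact Lie group has no projective representations besides its ordinary ones. De Commer showed in \cite{DC1} that this fails after $q$-deformation: $SU_q(2)$ acts ergodically on infinite-dimensional type I factors. The part of the cohomology class of such an action is played by a \emph{Galois co-object}. By \cite{DMN}, Galois co-objects are the same as measurable unitary 2-cocycles up to coboundary.

Each Galois co-object can be used to \emph{reflect} the compact quantum group into a locally compact one \cite{DC2}. Starting from $SU_q(2)$, one obtains in this way the quantum $E(2)$ group and the extended quantum $SU(1,1)$ of Koelink and Kustermans \cite{DC3,KK}, although quantum $SU(1,1)$ itself does not exist at this level \cite{Wor}. This suggests two questions. What are the Galois co-objects of $G_q$ for general $G$? And which real Lie groups can be quantized by reflection?

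Examples are known in higher rank. Tomatsu proved that the full quantum flag manifold is a type I factor \cite{Tom2}. De Commer introduced sign-twisted quantized enveloping algebras, and built from them ergodic actions on direct sums of type I factors \cite{DC4,DC5}. These results place no restriction on an \emph{arbitrary} action on a type I factor. We prove the following theorem. Here $G$ is simply connected, compact and semisimple, $(a_{ij})_{i,j\in I}$ is its Cartan matrix, $0<q<1$, and $G_S\subseteq G_q$ is the quantum Levi subgroup attached to $S\subseteq I$.

\begin{Main}
\begin{enumerate}
\item Every Galois co-object for $G_q$ has a \emph{signature} $\eps\in\{-1,0,1\}^I$. On each of its irreducible projective representations, the action is implemented by operators satisfying
\begin{equation}\label{EqRel}
e_ie_j^*-q^{-(\alpha_i,\alpha_j)}e_j^*e_i=\delta_{ij}(1-\eps_ik_i^2).
\end{equation}
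\item A labeling $\eps$ occurs as a signature if and only if $a_{ij}$ is even whenever $\eps_i=-1$ and $\eps_j\neq0$.
\item For $S\subseteq I$, restriction is a bijection from the Galois co-objects for $G_q$ with signature supported in $S$ onto the Galois co-objects for $G_S$.
\item Let $G$ be simple, and let $\eps$ be as in the second point. Suppose that every $i$ with $\eps_i=-1$ has a neighbour $j$ with $\eps_j\neq0$. Then there is exactly one Galois co-object with signature $\eps$.
\end{enumerate}
\end{Main}

We call the inverse of the bijection in the third point \emph{induction}.

\begin{MainCor}
Let $G$ be simple of rank at least two. If $G$ is not of type $B_n$, every non-trivial Galois co-object for $G_q$ is induced from a proper Levi subgroup. If $G$ is of type $B_n$, there is exactly one exception.
\end{MainCor}

If $\eps$ has no zeros, it is the Vogan diagram of a real form $\mathfrak g_\eps$, and (\ref{EqRel}) defines the algebra which links the quantized enveloping algebras of the compact form and of $\mathfrak g_\eps$ \cite{DC4}. To quantize $\mathfrak g_\eps$ by reflection is to find a Galois co-object of signature $\eps$. By the second point, \emph{the only non-compact simple real forms for which this is possible are the $\mathfrak{so}(2n,1)$}. We make no claim about other methods of quantization, such as those at $|q|=1$ in \cite{DJM}.

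The one case in which we do not list the co-objects is that of negative vertices which are isolated in the support of $\eps$. There the theorem reduces the problem to a Levi subgroup with factors of rank one. For simply laced $G$ we make this reduction more precise in Proposition \ref{PropSL}.

The \emph{first section} fixes the setting. In the \emph{second section} we show that the fusion graph of a projective representation of $SU_q(2)$ contains an unbranched ray, and we use it to make the infinitesimal action inner. The weighted graphs and Podle\'s subalgebras which appear there go back to \cite{Tom1,DCY}, but we do not use the classification results of those papers. The signature is constructed in the \emph{third section}. The \emph{fourth section} contains the central argument, an obstruction at two adjacent vertices. Induction is treated in the \emph{fifth section}, and type $B_n$ in the \emph{sixth}, where we also finish the proof.

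\medskip
\noindent\emph{Notations and conventions}

\medskip
\noindent We write $\alpha_i$ for the simple roots, $\varpi_i$ for the fundamental weights, $P$ for the weight lattice, $T$ for the maximal torus and $\rho=\sum\varpi_i$. We put $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$, $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $\lambda_i=2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)$. We call $\lambda_i$ the \emph{$i$-weight}. Hilbert spaces are separable. For $G_q$ we refer to \cite{NT}.

\section{Projective representations of quantum Levi subgroups}

The quantized enveloping $*$-algebra $\U$ has generators $K_\lambda$, $E_i$ and $E_i^*$. With $K_i=K_{\alpha_i}$, we scale the $E_i$ so that
\[K_\lambda E_i=q^{(\lambda,\alpha_i)}E_iK_\lambda,\qquad E_iE_j^*-q^{-(\alpha_i,\alpha_j)}E_j^*E_i=\delta_{ij}(1-K_i^2),\]
and $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$. The Serre relations are automatic in finite-dimensional weight modules. The subgroup $G_S$ corresponds to the algebra $\U_S$ generated by all $K_\lambda$ and the $E_i,E_i^*$ with $i\in S$. We write $SU_i$ for the copy of $SU_{q_i}(2)$ at the vertex $i$, and $\U_i$ for its enveloping algebra.

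A \emph{projective representation} of one of these quantum groups is a right coaction on some $B(H)$. The left coactions of \cite{DC1} correspond to these through the unitary antipode. An operator is \emph{regular} if it is bounded and generates a finite-dimensional comodule. The regular operators form a weakly dense $*$-algebra $\B(H)$, on which the enveloping algebra acts by $X\act b$. We use the following standard facts. The first two are in Section 3 of \cite{DC1}, and for the modular group in the last one see \cite{Boc,BDV}.

\begin{enumerate}
\item The fixed point algebra is a product of type I factors, and the invariant subspaces are the ranges of its projections. So $H$ is a direct sum of irreducible projective representations. We call $H$ \emph{finite} if this sum is finite. Two projective representations have the same Galois co-object, or lie in the same \emph{class}, if and only if they are invariant subspaces of a third. An \emph{intertwiner} between invariant subspaces is a fixed operator of the ambient space.

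\item If $U$ is an ordinary finite-dimensional representation, then $(\C\oplus U)\otimes H$ is a projective representation, which is finite if $H$ is. By taking matrix entries, intertwiners $U\otimes H\to U'\otimes H$ correspond to module maps from $(U')^{\vee}\otimes U$ to $\B(H)$, where $\vee$ is the dual. In particular, the isotypic components of $\B(H)$ are finite-dimensional for finite $H$.

\item The action of $T$ is implemented by a weight decomposition of $H$, unique up to translation. We allow the weights to lie in any coset of $P$ in $P\otimes\mathbb R$. We let $k_\lambda$ act by $q^{(\lambda,\mu)}$ on vectors of weight $\mu$, and put $k_i=k_{\alpha_i}$.

\item A \emph{density} is an injective positive trace class operator $D$ such that $\varphi=\Tr(D\,\cdot)/\Tr(D)$ is invariant. It commutes with $T$, and it is unique up to a scalar if $H$ is irreducible. On $U\otimes H$ we use the density $K_{-2\rho}\otimes D$. The modular group $\sigma_t=\operatorname{Ad}D^{it}$ preserves $\B(H)$, and $\sigma_t(E_j\act b)=q_j^{-2it}E_j\act\sigma_t(b)$.
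\end{enumerate}

A vector is \emph{homogeneous} if it is a weight vector and an eigenvector of $D$. The homogeneous vectors span a dense subspace $H^\circ$, and the joint eigenspaces are finite-dimensional. A possibly unbounded operator $b$ on $H^\circ$ is \emph{homogeneous of degree $\delta$} if it has a weight and $Db=\delta bD$. It then has a homogeneous adjoint on $H^\circ$. The operation $E_j\act$ adds $\alpha_j$ to the weight and multiplies the degree by $q_j^{-2}$. For finite $H$ the algebra $\B(H)$ is spanned by homogeneous elements. By weak density, $\B(H)\xi=H^\circ$ for every non-zero homogeneous $\xi$.

Coactions restrict to quantum subgroups, and a density remains a density. A \emph{summand} for a subgroup is an irreducible invariant subspace which is stable under $T$ and $D$. Every $H$ is an orthogonal sum of summands. Indeed, $T$ and $\sigma$ preserve each factor of the fixed point algebra, and they are simultaneously diagonalizable there.

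\begin{Lem}\label{LemSchur}
Let $H$ be finite. If $y$ is homogeneous and $yb=k_\lambda bk_\lambda^{-1}y$ for all $b\in\B(H)$, then $y\in\C k_\lambda$.
\end{Lem}
\begin{proof}
Put $y'=k_\lambda^{-1}y$. For $\xi,\eta\in H^\circ$, the identity $\langle b\xi,y'^*\eta\rangle=\langle by'\xi,\eta\rangle$ extends from $\B(H)$ to $B(H)$. Taking $b$ of rank one shows that $y'$ is scalar.
\end{proof}

We will construct coactions by the following familiar device.

\begin{Lem}\label{LemInt}
Let $\B\subseteq B(H)$ be a weakly dense unital $*$-algebra. Suppose it is a $\U_S$-module $*$-algebra which is a sum of finite-dimensional modules with weights in $P$, and that a faithful normal state $\varphi$ on $B(H)$ is invariant on $\B$. Then the action extends uniquely to a coaction of $G_S$ on $B(H)$.
\end{Lem}
\begin{proof}
The module structure defines an algebraic coaction on $\B$. By invariance, it is implemented by a unitary representation on the GNS-space of $\varphi$, so it extends normally.
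\end{proof}

\section{An unbranched ray for quantum $SU(2)$}

In this section the quantum group is $SU_q(2)$, and weights are real numbers, the root being $2$. When we later apply the results to summands for $SU_i$, all constructions respect the action of $T$.

Let $V_l$ be the representation of spin $l/2$, and $[l]=(q^l-q^{-l})/(q-q^{-1})$. The space $V=V_1$ has an orthonormal basis $v_\pm$ and density $\operatorname{diag}(q^{-1},q)$. The vector $R=q^{-1/2}v_+\otimes v_--q^{1/2}v_-\otimes v_+$ is invariant. We write $w(Y)$ for the trace of the density on a subspace $Y$.

\begin{Lem}\label{LemEdge}
Let $Y$ be irreducible, and let
\[\Pi=\begin{pmatrix}z&x\\x^*&z'\end{pmatrix}\]
be the projection of $V\otimes Y$ onto a non-zero invariant subspace $Y'$ which is stable under the density. Put $\tau=w(Y')/w(Y)$ and $t=(1-q\tau)/(1-q^2)$.
\begin{enumerate}
\item We have $qz+q^{-1}z'=\tau$ and $\tau\geq1/[2]$. The map $\iota=(1\otimes\Pi)(R\otimes1)$ is an injective intertwiner $Y\to V\otimes Y'$ which preserves weights and densities.
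\item We have $xx^*=z-z^2$, $x^*x=z'-z'^2$ and $(z-t)x=q^2x(z-t)$.
\item If $\tau>q$, the spectrum of $z$ does not accumulate at $1$. If $\tau<q^{-1}$, then $\ker z\neq0$.
\end{enumerate}
\end{Lem}
\begin{proof}
The operator $\iota^*\iota=qz+q^{-1}z'$ is fixed, hence scalar. The slice $(\mathrm{id}\otimes\varphi)(\Pi)$ is an intertwiner of $V$, so $\varphi(z)=\varphi(z')=\tau/[2]$, and the scalar is $\tau$. Then $1\leq\|z\|+\|z'\|\leq[2]\tau$. The second point now expresses $\Pi^2=\Pi$.

If $s\neq0,1$ is in the spectrum of $z$, then $1-s$ is in the spectrum of $z'=q\tau-q^2z$. Hence $s\leq1-q(\tau-q)$. Finally, suppose $\ker z=0$. Then taking the $v_-$-component is injective on the range of $1-\Pi$. Comparing eigenvalues of the densities gives $[2]-\tau\leq q$.
\end{proof}

\begin{Prop}\label{PropRay}
Let $Y$ be irreducible. The spaces $V^{\otimes l}\otimes Y$ contain pairwise non-isomorphic summands $X_0,X_1,\ldots$, with $X_{n+1}\subseteq V\otimes X_n$ and $w(X_n)\to\infty$, such that the following hold for all $n$ beyond some $n_0$.
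\begin{enumerate}
\item $V\otimes X_n=X_{n+1}\oplus\iota(X_{n-1})$.
\item For the projection $\Pi$ onto $X_{n+1}$, the space $\ker(z-1)$ is one-dimensional. It is the top eigenspace of the density of $X_n$, and its weight is the largest weight of $X_n$.
\end{enumerate}
\end{Prop}
\begin{proof}
Among all summands of the $V^{\otimes l}\otimes Y$, choose $X_0$ such that the top eigenspace $X_0^{\rm top}$ of its density $D$ has the least dimension. The top eigenspace of $V^{\otimes n}\otimes X_0$ is $v_+^{\otimes n}\otimes X_0^{\rm top}$. By minimality it lies in a single summand $X_n$. As $X_n$ is the smallest invariant subspace containing it, we have $X_n\subseteq V_n\otimes X_0$ and $X_{n+1}\subseteq V\otimes X_n$. An isomorphism preserves top eigenspaces and weights, so the $X_n$ are pairwise non-isomorphic.

We have $q^{-n}\|D\|\leq w(X_n)\leq[n+1]\Tr(D)$. So $a_n=q^nw(X_n)$ is bounded, and bounded away from $0$. The space $\iota(X_{n-1})$ is orthogonal to $X_{n+1}$, because $X_{n+1}\subseteq V_2\otimes X_{n-1}$. Let $Z_n$ be the complement of their sum in $V\otimes X_n$. Then
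\[q^nw(Z_n)=q^{-1}(a_n-a_{n+1})-q(a_{n-1}-a_n),\]
so $\sum q^nw(Z_n)<\infty$. But Lemma \ref{LemEdge} gives $q^nw(Z_n)\geq a_n/[2]$ whenever $Z_n\neq0$. This proves the first point.

Let $\eta\in\ker(z-1)$, that is, $v_+\otimes\eta\in X_{n+1}$. Then $v_+\otimes v_+\otimes\eta$ is orthogonal to $\iota(X_n)$, so it lies in $X_{n+2}$. Inductively, $v_+^{\otimes k}\otimes\eta\in X_{n+k}$ for all $k$.

Let $b\in\B(X_n)$ have weight $r\geq0$. For large $k$, it is the entry between the highest weight vectors of an intertwiner $s:V_k\otimes X_n\to V_{k-r}\otimes X_n$. Indeed, the tensor product of the lowest and highest weight vectors is cyclic in $V_{k-r}^\vee\otimes V_k$, and this module contains each relevant spin once $k$ is large. By the first point and Frobenius reciprocity, $X_{n+k}$ does not occur in $V^{\otimes l}\otimes X_n$ for $l<k$. So $b\eta=0$ if $r>0$. If $r=0$, the compression of $s$ to $X_{n+k}$ is a scalar, and hence so is the compression of $b$ to $\ker(z-1)$.

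Thus all of $B(X_n)$ compresses to scalars on $\ker(z-1)$. This space contains $X_n^{\rm top}$, so both are spanned by one vector $\xi$. Its weight is the largest, since $X_n^\circ=\B(X_n)\xi$ and operators of positive weight kill $\xi$.
\end{proof}

\begin{Prop}\label{PropGen}
Let $H$ be finite. There is a unique homogeneous operator $e$ on $H^\circ$, of weight $2$ and degree $q^{-2}$, such that
\[E\act b=eb-(K\act b)e,\qquad b\in\B(H).\]
\end{Prop}
\begin{proof}
Uniqueness follows from Lemma \ref{LemSchur}. Apply Proposition \ref{PropRay} to a summand of $H$, and choose $n>n_0$ with $w(X_{n+1})>q\,w(X_n)$. It suffices to construct $e$ on $H\oplus X_n$, since it will commute with the fixed projection onto $H$.

Extend $z$ by zero on $H$, and let $\xi$ span $\ker(z-1)$. By Lemma \ref{LemEdge}, the powers $z^k$ converge exponentially fast to the projection $p$ onto $\C\xi$. We have $(E\act z)\xi=0$, as $\xi$ is a top eigenvector in $X_n$. Hence the operators
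\[E\act z^k=\sum_{a=0}^{k-1}z^a(E\act z)z^{k-1-a}\]
are uniformly bounded and kill $\xi$.

Suppose $b$ is regular and $b\xi=0$. Then $bz^k\to0$ in norm, and the $E\act(bz^k)$ are uniformly bounded. For regular $c$, with $S$ the antipode,
\[\varphi\big((E\act(bz^k))c\big)=\varphi\big(bz^k(S(E)\act c)\big)\to0.\]
So $E\act(bz^k)\to0$ weakly. Applying this to $\xi$ gives $(E\act b)\xi=0$. We may therefore define $e(b\xi)=(E\act b)\xi$. The twisted Leibniz rule for $E$ gives the required identity.
\end{proof}

\begin{Lem}\label{LemDeg}
Let $Y$ be irreducible. If $0\neq b\in\B(Y)$ is homogeneous of weight $r$ and degree $\delta$, and has spin $l/2>0$, then $\delta q^r<q^{-l}$.
\end{Lem}
\begin{proof}
The number $\delta q^r$ is unchanged by $E^*\act$, so we may assume that $b$ is a lowest weight vector. We must show $\delta<1$. The $E^a\act b$ are, up to scalars, the entries of an injective intertwiner $Y\to V_l\otimes Y$. If $\delta\geq1$, they all kill a vector of least weight in $Y^{\rm top}$, which is absurd.
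\end{proof}

\section{The signature of a Galois co-object}

\begin{Theorem}\label{TheoSig}
Let $H$ be a finite projective representation of $G_S$. For $i\in S$ there is a unique homogeneous operator $e_i$ on $H^\circ$, of weight $\alpha_i$ and degree $q_i^{-2}$, such that
\begin{equation}\label{EqAd}
E_i\act b=e_ib-(K_i\act b)e_i,\qquad E_i^*\act b=e_i^*b-(K_i\act b)e_i^*
\end{equation}
for all regular $b$. After a translation of the weights, the $e_i$ satisfy (\ref{EqRel}) for a unique $\eps\in\{-1,0,1\}^S$, which depends only on the class of $H$. On $U\otimes H$ the corresponding operators are $E_i\otimes1+K_i\otimes e_i$.
\end{Theorem}
\begin{proof}
Decompose $H$ into summands for $SU_i$, and let $e_i$ be the direct sum of the operators of Proposition \ref{PropGen}. That proposition, applied to sums of two summands, gives the first identity block by block, for every $SU_i$-regular $b$. The second follows by taking adjoints. Lemma \ref{LemSchur} gives uniqueness, and with it the weight of $e_i$ and the formula for $U\otimes H$.

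Let $y$ be the left side of (\ref{EqRel}) minus $\delta_{ij}$. Moving $b$ through $y$ by means of (\ref{EqAd}), and using the relations of $\U$, we get $yb=(K_iK_j\act b)y$. So $y$ is a multiple of $k_ik_j$. For $i\neq j$ it vanishes by its weight. For $i=j$ the multiple is real, and a translation of the weights turns it into $-\eps_i$. Applying this to $H\oplus H'$ shows that $\eps$ is an invariant of the class.
\end{proof}

We call $\eps$ the \emph{signature}, and $i$ \emph{negative} if $\eps_i=-1$. An \emph{$\eps$-module} is a weight-graded pre-Hilbert space with operators $e_i$ of weight $\alpha_i$ and adjoints $e_i^*$ satisfying (\ref{EqRel}). Since the $e_i$ raise the eigenvalues of $D$, the space $H^\circ$ is an orthogonal sum of $D$-stable irreducible highest weight modules. Such a module $L(\lambda)$ is determined by its highest weight, and $D$ acts on it as a multiple of $k_{-2\rho}$.

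If $e_i\xi_0=0$ and $\xi_0$ has weight $\lambda$, let $\xi_r$ be the normalization of $e_i^{*r}\xi_0$. Then (\ref{EqRel}) gives
\begin{equation}\label{EqNorm}
\|e_i\xi_r\|^2=\frac{(q_i^{-2r}-1)(1-\eps_iq_i^{2(\lambda_i-r+1)})}{q_i^{-2}-1}.
\end{equation}
For $\eps_i=1$, positivity forces the string to be finite and the $i$-weights to be integers.

On any $\eps$-module with a density, we use (\ref{EqAd}) to define $\act$ on all homogeneous operators. An operator is \emph{$\U_S$-finite} if it is a sum of homogeneous operators and generates a finite-dimensional module of bounded operators. These operators form a $*$-algebra.

\begin{Lem}\label{LemFlux}
Let $b$ be homogeneous, with $b$ and $E_i\act b$ bounded. If $\eps_i\geq0$, then $\varphi(E_i\act b)=0$.
\end{Lem}
\begin{proof}
We may assume that $b$ has weight $-\alpha_i$. On a $D$-stable string $(\xi_r)$, put $f_r=\langle Db\xi_r,e_i^*\xi_r\rangle$ and $f_{-1}=0$. For $b$ of degree $q_i^2$, which is the only degree that contributes, we have
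\[\langle D(E_i\act b)\xi_r,\xi_r\rangle=f_r-f_{r-1}.\]
The string therefore contributes $\lim f_r$ to the trace. For $\eps_i=1$ the string is finite. For $\eps_i=0$ we have $f_r=O(q_i^{2r}q_i^{-r})$ by (\ref{EqNorm}).
\end{proof}

\begin{Prop}\label{PropReg}
Let $H$ be finite for $G_S$, and let $S'\subseteq S$. Suppose $b$ is $\U_{S'}$-finite, and that $\U_{S'}\act b$ consists of $SU_i$-regular operators for each negative $i\in S'$. Then $b$ is regular for $G_{S'}$.
\end{Prop}
\begin{proof}
These $b$ form a module $*$-algebra containing $\B(H)$. The state $\varphi$ is invariant on it, by hypothesis at the negative vertices and by Lemma \ref{LemFlux} at the others. The coaction given by Lemma \ref{LemInt} agrees with the original one on $\B(H)$, hence everywhere.
\end{proof}

We will use two consequences. \emph{The coaction is determined by the $\eps$-module $H^\circ$, the density, and the restrictions to the $SU_i$ with $i$ negative.} And \emph{the closure of a $D$-stable submodule is invariant as soon as it is invariant under these $SU_i$.}

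\section{An obstruction at adjacent vertices}

Fix a class for $G_q$ and a negative vertex $i$. In this section the words summand, regular, fixed and spin refer to $SU_i$, and the results of the second section are used with parameter $q_i$. Let $j\neq i$ and $m=-a_{ij}\leq3$.

Let $H$ be finite for $G_q$. For a summand $Y$ with projection $p$, we put
\[y_Y=pe_jp.\]
We realize $V$ as the span of the weights $\varpi_i$ and $\varpi_i-\alpha_i$ in the fundamental representation $U$ of highest weight $\varpi_i$. Then $V^{\otimes l}\otimes Y$ lies in the finite projective representation $U^{\otimes l}\otimes H$. Since $E_j$ kills $V^{\otimes l}$, the compression of $e_j$ to this subspace is $K_j\otimes y_Y$.

\begin{Def}
A homogeneous operator $a$ is \emph{locally regular} if $ap$ and $a^*p$ are regular for the projection $p$ onto any summand.
\end{Def}

If $W$ is a finite-dimensional $\U_i$-module spanned by such operators $ap$, then
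\begin{equation}\label{EqMult}
W\otimes Y\to H,\qquad ap\otimes\eta\mapsto a\eta,
\end{equation}
is regular and commutes with $e_i$, $e_i^*$ and $k_i$. So it is an intertwiner. In particular $aY$ lies in a finite sum of summands. It follows that the locally regular operators span a $*$-algebra which is stable under $\U_i\act$.

\begin{Lem}\label{LemBlock}
\begin{enumerate}
\item Let $u$ be fixed and homogeneous, and let $p$ project onto a finite sum of summands. Then $p(e_ju-(K_j\act u)e_j)p$ is regular of spin $m/2$.
\item For a decomposition of $H$ into summands, $e_j-\bigoplus_Yy_Y$ is locally regular of spin $m/2$.
\item If $b:Y\to Y'$ is regular and homogeneous of spin $l/2$, then $y_{Y'}b-(K_j\act b)y_Y$ is regular of spin at most $(l+m)/2$. The operations $E_j\act$ and $E_j^*\act$ preserve local regularity.
\end{enumerate}
\end{Lem}
\begin{proof}
The fixed operators which are regular for $G_q$ are weakly dense among all fixed operators. A fixed operator on a summand is determined by its value on one homogeneous vector, and the joint eigenspaces are finite-dimensional. So there is a fixed $G_q$-regular $c$, of the same weight and degree as $u$, with $cp=up$ and $pc=pu$. The operator in the first point equals $p(E_j\act c)p$. It is regular, has $i$-weight $-m$, and is killed by $E_i^*\act$.

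Taking for $u$ the projection onto $Y$, we see that the blocks of $e_j$ from $Y$ to the other summands $Y'$ are regular of spin $m/2$. The corresponding blocks of the $E_i^a\act e_j$ define intertwiners $V_m\otimes Y\to Y'$. Now $V_m\otimes Y$ is a finite sum of irreducibles. Choose a homogeneous vector in each. Their images in $H^\circ$ have only finitely many non-zero components, so only finitely many of these intertwiners are non-zero. The same applies to $e_j^*$, which proves the second point.

The operator $b$ is an entry of a homogeneous intertwiner $u:Y\to V_l\otimes Y'$. Apply the first point to $u$ in $(\C\oplus U^{\otimes l})\otimes H$ and take entries. The last assertion follows from this and the second point.
\end{proof}

Now fix a summand $Y$, and let $X=X_n$ be as in Proposition \ref{PropRay}, with $n>n_0+6$. Let $z,x,t$ belong to the projection $\Pi$ onto $X_{n+1}$. Let $\xi$ be a unit vector in $\ker(z-1)$, of weight $\lambda$, and let $Q$ be the $*$-algebra generated by $z$ and $x$.

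\begin{Lem}\label{LemLoc}
\begin{enumerate}
\item We have $0<t<1$ and $\ker z\neq0$. The vectors $x^r\xi$ are non-zero, and $\zeta=(z-t)/(1-t)$ has the eigenvalue $q_i^{2r}$ on $x^r\xi$.
\item Every regular operator on $X$ of spin at most $3$ lies in $Q$.
\item The operator $y=y_X$ commutes with $z$. With $\kappa=q^{2(\alpha_j,\lambda)}$,
\begin{equation}\label{EqKey}
yy^*-q_j^{-2}y^*y=\eps_j(\kappa\zeta^m-k_j^2).
\end{equation}
\end{enumerate}
\end{Lem}
\begin{proof}
The range of $\Pi$ contains
\[e_i^*(v_+\otimes\xi)=(1-q_i^2)^{1/2}\,v_-\otimes\xi+q_i\,v_+\otimes e_i^*\xi,\]
and $\|e_i^*\xi\|^2=1+q_i^{2\lambda_i}$. In the joint eigenspace of this vector, $\Pi$ has rank one. Otherwise its range would contain a non-zero $v_+\otimes\eta$, with $\eta\in\ker(z-1)$ of the wrong weight. Therefore
\[q_i\tau-q_i^2=\langle z'\xi,\xi\rangle=\frac{1-q_i^2}{1+q_i^{2\lambda_i+2}}.\]
So $q_i<\tau<q_i^{-1}$, and the first point follows from Lemma \ref{LemEdge}.

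For $l\leq6$ we have $V_l\otimes X_n\cong\bigoplus_{r=0}^lX_{n+l-2r}$. So spin $l/2$ occurs once in $\B(X)$ for even $l$, and not at all for odd $l$. The algebra $Q$ is stable under $\U_i$, and it contains the non-zero lowest weight vector $x^r$ of spin $r$. This proves the second point.

By Lemma \ref{LemBlock}.3, the twisted commutators of $y$ with $z$, $x$ and $x^*$ lie in $Q$. Their weights are in $\alpha_j+\Z\alpha_i$, while those of $Q$ are in $\Z\alpha_i$. So they vanish. Thus $y$ and $y^*$ preserve $\ker(z-1)=\C\xi$. Having non-zero weight, they kill $\xi$, and hence they kill every $x^r\xi$.

Compress the relation (\ref{EqRel}) for $e_je_j^*$ to $X$. By Lemma \ref{LemBlock}.2, the operator $yy^*-q_j^{-2}y^*y+\eps_jk_j^2$ is regular, of weight zero and of spin at most $m$. It is therefore a polynomial in $\zeta$. On $x^r\xi$ it has the value $\eps_j\kappa q_i^{2rm}$, so it equals $\eps_j\kappa\zeta^m$.
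\end{proof}

\begin{Theorem}\label{TheoObs}
If $\eps_j\neq0$, then $a_{ij}$ is even. If $\eps_j=0$, then $e_j$ is locally regular.
\end{Theorem}
\begin{proof}
Suppose $\eps_j\neq0$ and $m$ is odd. The space $X^\circ\cap\ker z$ is non-zero and stable under $y$ and $y^*$. The operator $\zeta$ is a negative scalar on it, so there (\ref{EqKey}) reads
\[yy^*-q_j^{-2}y^*y=-\eps_j(s+k_j^2)\]
for some $s>0$. The operator $y$ is locally nilpotent, as it raises the eigenvalues of $D$. The operator $y^*$ is locally nilpotent too, as it raises the $i$-weight by $m>0$, and the $i$-weights of $X$ are bounded above by Proposition \ref{PropRay}. So each of them kills a non-zero vector in this space. A vector killed by $y$ rules out $\eps_j=1$, and a vector killed by $y^*$ rules out $\eps_j=-1$.

Now let $\eps_j=0$. By (\ref{EqKey}) we have $\ker y=\ker y^*$, so $\ker y^2=\ker y$, and $y=0$ by local nilpotency. Let $p'$ be the projection of $V^{\otimes l}\otimes Y$ onto $X$. By Lemma \ref{LemBlock}.2, the operator $p'(K_j\otimes y_Y)$ is regular, and hence so is $p'(1\otimes y_Y)$. As in Lemma \ref{LemEdge}.1, the weighted partial trace of $p'$ over $V^{\otimes l}$ is a positive scalar. So $y_Y$ is regular. Since $Y$ was arbitrary, $e_j$ is locally regular.
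\end{proof}

We need one more case in which the diagonal blocks are under control.

\begin{Prop}\label{PropShort}
If $q_j\leq q_i$, then $y_Y=0$ for every summand $Y$. In particular $e_j$ is locally regular.
\end{Prop}
\begin{proof}
For an operator of $i$-weight $r$ and degree $\delta$, consider the number $\delta q_i^r$. For $e_j$ it is $q_j^{-2}q_i^{-m}\geq q_i^{-m-2}$. By Lemma \ref{LemDeg}, a regular operator on a summand with this value and with spin at most $(m+2)/2$ is zero. We apply this twice, using Lemma \ref{LemBlock}.

First, if $u:Y\to Y'$ is a homogeneous unitary intertwiner, it applies to $u^*(y_{Y'}u-(K_j\act u)y_Y)$. So $y_{Y'}u=(K_j\act u)y_Y$. Secondly, it applies to the entries of $K_j\otimes y_Y-\bigoplus y_{Y'}$, where $V\otimes Y=\bigoplus Y'$. So this difference is zero, and by induction the same holds on each $V^{\otimes l}\otimes Y$.

Hence every homogeneous intertwiner $u:Y\to V^{\otimes l}\otimes Y$ satisfies $(K_j\otimes y_Y)u=(K_j\act u)y_Y$. The entries of these $u$ span $\B(Y)$, so $y_Yb=(K_j\act b)y_Y$ for all $b\in\B(Y)$. Lemma \ref{LemSchur} gives $y_Y=0$.
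\end{proof}

\section{Induced projective representations}

Fix $S\subseteq I$, and let $1_S$ be its indicator function. Take the irreducible representation of highest weight $N\sum_{j\notin S}\varpi_j$, and translate its highest weight to $0$. It then satisfies (\ref{EqRel}) with $\eps_j=q_j^{2N}$ for $j\notin S$. Letting $N\to\infty$ in the Gram matrices, we obtain a $1_S$-module $\F=L(0)$ with highest weight vector $\Omega$. Its weight multiplicities are bounded by the Kostant partition function, so $k_{-2\rho}$ is of trace class. Under $\U_S$ it is a sum of ordinary finite-dimensional modules. We use the same letter for its completion.

Let $\mathcal A$ be the unital algebra generated by the $\U_S\act e_j^*$ with $j\notin S$. The space $\mathcal A\Omega$ is stable under all $e_i^*$, so it equals $\F$.

\begin{Lem}\label{LemFock}
The $\U$-finite operators are weakly dense in $B(\F)$.
\end{Lem}
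\begin{proof}
Call their algebra $\B$. Let $U$ be irreducible with regular highest weight and with highest weight vector $v$. Let $z$ be the $(v,v)$-entry of the projection of $U\otimes\F$ onto the submodule generated by $v\otimes\Omega$. Then $z\in\B$ and $z\Omega=\Omega$. For $j\notin S$ we have $ze_j^*\Omega=t_je_j^*\Omega$ with $t_j<1$, because $e_j^*(v\otimes\Omega)$ is not proportional to $v\otimes e_j^*\Omega$. So
\[(E_j^*\act z)\Omega=(1-t_j)e_j^*\Omega.\]
By (\ref{EqAd}), the space $\B\Omega$ is stable under all $e_j^*$, so $\Omega$ is cyclic. If $c\neq0$ is a weight vector in the commutant of $\B$, then $c\Omega$ and $c^*\Omega$ are non-zero. So $c$ has weight zero and is scalar.
\end{proof}

Let $H_0$ be a finite projective representation of $G_S$, with signature $\eps$ extended by zero to $I$. Then $\F\otimes H_0^\circ$ is an $\eps$-module for
\begin{equation}\label{EqInd}
e_i=E_i\otimes1+K_i\otimes e_i\quad(i\in S),\qquad e_j=e_j\otimes1\quad(j\notin S).
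\end{equation}
It carries the density $k_{-2\rho}\otimes D$. For an operator $b$ on $\F$ and $X\in\U$, we have $X\act(b\otimes1)=(X\act b)\otimes1$.

\begin{Theorem}\label{TheoInd}
There is a unique coaction of $G_q$ on $B(\F\otimes H_0)$ which has the operators (\ref{EqInd}) as generators and restricts on $G_S$ to the tensor product. Every finite projective representation of $G_q$ with signature supported in $S$ is of this form.
\end{Theorem}
\begin{proof}
\emph{Existence.} Let $s:\C_\nu\otimes H_0\to W\otimes H_0$ be an intertwiner, where $\C_\nu$ is a character of $G_S$ and $W$ is irreducible. Twisting both by a character does not change the entries of $s$, so we may assume that their highest weights are dominant. Then $\F\otimes\C_\nu$ and $\F\otimes W$, with the structure (\ref{EqInd}), are irreducible highest weight modules. They both embed in $U\otimes\F$ for a suitable $U$. By Lemma \ref{LemFock}, the $\U$-finite operators $b:\F\otimes W\to\F\otimes\C_\nu$ are weakly dense.

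The operators $(b\otimes1)(1\otimes s)$ on $\F\otimes\C_\nu\otimes H_0\cong\F\otimes H_0$ are $\U$-finite and regular for $G_S$. Their span is stable under $\U\act$. It is weakly dense, since the entries of the $s$ span $\B(H_0)$. On the $*$-algebra they generate, $\varphi$ is invariant under $\U_S$ by regularity, and under the other generators by Lemma \ref{LemFlux}. Lemma \ref{LemInt} gives the coaction, and Proposition \ref{PropReg} its uniqueness.

\emph{Exhaustion.} Let $H$ be finite with signature $\eps$ supported in $S$. Let $H_0^\circ$ be the $\eps|_S$-module generated by the highest weight vectors. If $L_S(\lambda)$ is the part generated by one of them, then $\F\otimes L_S(\lambda)$ is a highest weight $\eps$-module, hence equal to $L(\lambda)$. We obtain a unitary module isomorphism
\[\Theta:\F\otimes H_0^\circ\to H^\circ,\qquad a\Omega\otimes\eta\mapsto a\eta\quad(a\in\mathcal A),\]
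which respects the densities. It shows that $H_0^\circ$ is the joint kernel of the $\U_S\act e_j$ with $j\notin S$.

Let $i$ be negative. By Theorem \ref{TheoObs} and Lemma \ref{LemBlock}.3, these operators and their adjoints are locally regular for $SU_i$. On a finite sum of summands, their joint kernel is an intersection of kernels of intertwiners. So $H_0$ is invariant under $SU_i$. By Proposition \ref{PropReg} it is invariant under $G_S$.

For a summand $Y\subseteq H_0$, the intertwiners (\ref{EqMult}) with $a\in\mathcal A$ show that $\Theta$ is an $SU_i$-intertwiner on $W\otimes Y$, for every finite-dimensional $\U_i$-submodule $W\subseteq\F$. So $\Theta$ identifies the two coactions of $SU_i$.

By Proposition \ref{PropReg}, each $G_S$-summand of $H_0$ now gives a $G_q$-invariant subspace of $H$, so $H_0$ is finite. By the same proposition, $\Theta$ identifies the two coactions of $G_q$.
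\end{proof}

Both constructions respect direct sums, and $\F\otimes H_0$ lies in the $G_S$-class of $H_0$. This proves the third point of the Main Theorem.

\section{Galois co-objects of Lorentz type}

Suppose that $\eps$ satisfies the parity condition of the Main Theorem. Then a connected component of its support either carries only the label $1$, or is of type $B_n$ with $n\geq1$ and has the label $-1$ exactly at the short simple root. We call the second kind \emph{Lorentz type}.

The action in the next proposition is the one on the even part of the quantum Euclidean sphere, in the Fock representation described in \cite{HL}. For $n=1$ it is the quantum projective plane used in \cite{DC3}. We verify directly what we need.

\begin{Prop}\label{PropEx}
Every labeling which satisfies the parity condition is a signature.
\end{Prop}
\begin{proof}
Consider first a component of Lorentz type, with short root $\alpha_n$, and write $q$ for $q_n$. Give the basis vector $|m\rangle$ of $l^2(\mathbb N^n)$ the weight $-\varpi_n-\sum_rm_r\beta_r$, where $\beta_r=\alpha_r+\dots+\alpha_n$. Put
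\[a_r|m\rangle=(1-q^{4m_r})^{1/2}|m-\delta_r\rangle,\qquad d_r|m\rangle=q^{-2m_r}|m\rangle.\]
A direct computation gives (\ref{EqRel}) for
\[e_r^*=(q^{-4}-1)^{-1/2}d_ra_r^*a_{r+1}\quad(r<n),\qquad e_n^*=(q^{-2}-1)^{-1/2}d_na_n^*.\]
Consider the bounded operators $x_0=(d_1\cdots d_n)^{-1}$ and $x_r=(d_1\cdots d_{r-1})^{-1}a_r$. Up to scalars, $E_r^*\act$ with $r<n$ sends $x_r$ to $x_{r+1}$ and $x_{r+1}^*$ to $x_r^*$. The operation $E_n^*\act$ sends $x_n$ to $x_0$ and $x_0$ to $x_n^*$. All their other values on these $2n+1$ operators are zero. So the polynomials of even degree in these operators form a $\U$-finite module $*$-algebra $\B$. It is weakly dense, since the $x_r^*x_r$ separate the basis vectors and the $x_0x_r^*$ are weighted shifts.

Take $D=k_{-2\rho}$. By Lemma \ref{LemFlux}, only invariance under $E_n$ has to be checked. An even monomial $b$ of weight $-\alpha_n$ contains $x_0$ an odd number of times, so it is $O(q^{2m_n})$ along each string. In the proof of that lemma we then have $f_r=O(q^{2r}q^{2r}q^{-2r})\to0$. Thus $\varphi$ is invariant on $\B$.

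For general $\eps$ with support $S$, take the tensor product of these algebras over the components of Lorentz type, and let the other components act trivially. Lemma \ref{LemInt} gives a projective representation of $G_S$, to which we apply Theorem \ref{TheoInd}.
\end{proof}

For uniqueness, we have to recognize the rank one piece.

\begin{Lem}\label{LemLeaf}
Suppose $\eps_i=-1$, $\eps_j=1$ and $a_{ij}=-2$, and let $Y$ be a summand for $SU_i$. Then some $V^{\otimes l}\otimes Y$ has a summand $Y_0$ such that $Y_0^\circ$ is a single string with highest $i$-weight $-1$. The coaction of $SU_i$ on $B(Y_0)$ is determined by $e_i$ and $k_i$.
\end{Lem}
\begin{proof}
Write $M_r$ for the string with highest $i$-weight $r-1$. Then $V\otimes M_r\cong M_{r+1}\oplus M_{r-1}$. We keep the notation of Lemma \ref{LemLoc}, and take $n$ so large that $r_0=\lambda_i+1>1$.

\emph{Step 1: the module $X^\circ$.} We have $q_j=q_i^2$, so $y=0$ by Proposition \ref{PropShort}. Then (\ref{EqKey}) gives $k_j^2=\kappa\zeta^2$. The operator $E_i\act k_j^2$ lies in $Q$ and is a non-zero multiple of $k_j^2e_i$. So $e_i=g(\zeta)x^*$ for a Laurent polynomial $g$. It follows that $e_i^*e_i$ and $e_ie_i^*$, and hence $k_i^2$, are Laurent polynomials in $\zeta$. Evaluating them on the $x^r\xi$ by (\ref{EqNorm}), we find
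\[k_i^2=q_i^{2\lambda_i}\zeta^{-2},\qquad e_i^*e_i=\frac{(\zeta^{-1}-1)(1+q_i^{2r_0}\zeta^{-1})}{q_i^{-2}-1}.\]
So $\ker e_i$ is the sum of $\C\xi$ and the eigenspace $Z$ on which $\zeta=-q_i^{2r_0}$. Thus
\[X^\circ\cong M_{r_0}\oplus(M_{-r_0}\otimes Z),\]
and $Z\neq0$ because $\ker z\neq0$. The $j$-weights of $Z$ and $\xi$ differ by $r_0$. As $\eps_j=1$, it follows that $r_0$ is an integer.

\emph{Step 2: descent along the ray.} Grade the multiplicity spaces by $Dk_i$. The graded pieces are finite-dimensional, and tensoring with $V$ preserves the grading. Put $X^{(r_0+s)}=X_{n+s}$ for $s\geq0$. Each of $X_{n+s}$ and $X_{n+s+1}$ embeds in the tensor product of $V$ with the other, so they all have the same graded space $Z$.

As long as $X^{(r+1)}$ is irreducible, define $X^{(r-1)}$ by
\[V\otimes X^{(r)}=\iota(X^{(r+1)})\oplus X^{(r-1)}.\]
By counting graded multiplicities, $X^{(r)}$ has the underlying module $M_r\oplus(M_{-r}\otimes Z)$. Frobenius reciprocity gives
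\[\dim\End(X^{(r)})+\dim\Hom(X^{(r+2)},X^{(r)})=1+\dim\Hom(X^{(r+1)},X^{(r-1)}).\]
For $r\neq0$ the last term vanishes, by comparison of highest weights. So $X^{(r)}$ is irreducible for $r\geq1$.

Suppose $X^{(0)}$ were irreducible too. Then $X^{(1)}$ would not embed in $X^{(-1)}$, and $X^{(r)}$ would be defined and irreducible for all $r\in\Z$. These spaces would be pairwise non-isomorphic: only $X^{(r)}\cong X^{(-r)}$ is possible, and after tensoring with $V$ it implies $X^{(r-1)}\cong X^{(1-r)}$ for $r\geq2$. The proof of Lemma \ref{LemLoc}.2 would then apply to all spins and give $\B(X)=Q$. This is impossible, since $Q$ preserves the closed span of the $x^r\xi$, which is orthogonal to $\ker z$.

So $X^{(0)}$ is reducible, and $X^{(1)}$ embeds in $X^{(-1)}$. In particular $M_{-1}\otimes Z$ embeds in $M_{-1}$, so $\dim Z=1$. Hence $X^{(0)}$ is a sum of two summands, each with underlying module $M_0$. Let $Y_0$ be one of them.

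\emph{Step 3: the coaction.} By Proposition \ref{PropShort} and (\ref{EqRel}), the operator $k_j^2$ is regular on $Y_0$. There it is a multiple of $k_i^{-2}$, which has simple spectrum. Together with the weighted shift $E_i\act k_i^{-2}$ it generates $B(Y_0)$. The coaction on these two operators is given by (\ref{EqAd}).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The first point is Theorem \ref{TheoSig}. The second follows from Theorem \ref{TheoObs} and Proposition \ref{PropEx}. The third was proved in the previous section.

For the fourth, we show that any two classes of signature $\eps$ share a projective representation. When $\eps_j=0$, we may translate the weights by multiples of $\varpi_j$ without affecting (\ref{EqRel}). So we may assume that the $j$-weights are integers at all non-negative vertices.

Suppose there is no negative vertex. By Proposition \ref{PropReg}, the irreducible members of a class are completions of modules $L(\lambda)$, and the coaction is determined by $\lambda$. Tensoring with finite-dimensional representations, we can add any dominant weight to $\lambda$. So the two classes have a common member.

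Otherwise there is exactly one negative vertex $i$, the short end of the double edge. Then $q_j\leq q_i$ for all $j$, so all $e_j$ with $j\neq i$ are locally regular for $SU_i$ by Proposition \ref{PropShort}.

Take an irreducible $H$ in one of the classes, and an $SU_i$-summand $Y$ containing a top eigenvector of $D$. For $j\neq i$, the operators $\U_i\act e_j$ kill this vector. They are the entries of an intertwiner defined on $Y$, so they kill $Y$. Hence $e_j$ kills each $V^{\otimes l}\otimes Y$, and in particular the summand $Y_0$ of Lemma \ref{LemLeaf}. The top vector of $Y_0$ therefore generates a module $L(\lambda)$ with $\lambda_i=-1$.

This module is the union of the ranges of the maps (\ref{EqMult}) for $Y_0$, with $a$ in the algebra generated by the $\U_i\act e_j^*$ for $j\neq i$. These maps are intertwiners, and they are defined in terms of the module structure alone. So the closure of $L(\lambda)$ is $SU_i$-invariant, and by Lemma \ref{LemLeaf} the coaction of $SU_i$ on it is determined by $\lambda$. By Proposition \ref{PropReg}, the same holds for $G_q$.

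Finally, let $v$ be the highest weight vector of a finite-dimensional representation whose highest weight $\nu$ has $\nu_i=0$. Replacing $Y_0$ by $v\otimes Y_0$ changes $\lambda$ into $\lambda+\nu$. So again the two classes have a common member.
\end{proof}

The Corollary follows. A Galois co-object is induced from a proper Levi subgroup precisely when its signature has a zero. A signature without zeros is either constant $1$, which belongs to the trivial co-object, or of Lorentz type.

In the simply laced case, what is left open by the fourth point lives entirely on factors of rank one.

\begin{Prop}\label{PropSL}
Let $G$ be simply laced with all $q_i$ equal. Let $H$ be irreducible, let $S$ be the support of its signature, and let $J$ be the set of negative vertices. Then no vertex of $J$ is adjacent to another vertex of $S$, and $H\cong\F\otimes W\otimes Y$. Here $W$ is an ordinary irreducible representation of the factors of $G_S$ indexed by $S\setminus J$, and $Y$ is an irreducible projective representation of $G_J$.
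\end{Prop}
\begin{proof}
The first claim is Theorem \ref{TheoObs}. Write $H=\F\otimes H_0$ by Theorem \ref{TheoInd}. Let $i\in J$ and $j\in S\setminus J$. By Proposition \ref{PropShort}, the operator $e_j$ is locally regular of spin $0$ for $SU_i$. The $e_j$ and $e_j^*$ with $j\in S\setminus J$ act locally finitely. So each vector of $H_0^\circ$ lies in a finite sum of $SU_i$-summands which they preserve, and on which they are bounded and fixed.

The von Neumann algebra they generate is therefore fixed by each $SU_i$ with $i\in J$. By Proposition \ref{PropReg}, its minimal central projections are fixed by $G_S$. So it is a single matrix algebra $B(W)$, and $H_0=W\otimes Y$, with the $SU_i$ acting on $B(Y)$ alone. A $G_J$-summand $Y'\subseteq Y$ gives a $G_S$-invariant subspace $W\otimes Y'$, so $Y$ is irreducible.
\end{proof}

\noindent\emph{Remark:} For $SU_q(3)$ there are exactly four Galois co-objects without a negative vertex: the trivial one, and those of the two quantum projective planes $\C P^2_q$ and of the full flag manifold, with signatures $(1,0)$, $(0,1)$ and $(0,0)$. Every other one has signature $(-1,0)$ or $(0,-1)$, and is induced from a copy of $U_q(2)$. None of the three Vogan diagrams of $\mathfrak{su}(2,1)$ occurs.

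\begin{thebibliography}{99}
\bibitem{BDV} J. Bichon, A. De Rijdt and S. Vaes, Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups, \emph{Comm. Math. Phys.} 262 (2006).
\bibitem{Boc} F. Boca, Ergodic actions of compact matrix pseudogroups on C$^*$-algebras, \emph{Ast\'erisque} 232 (1995).
\bibitem{DC1} K. De Commer, On projective representations for compact quantum groups, arXiv:1006.2278.
\bibitem{DC2} K. De Commer, Galois objects and cocycle twisting for locally compact quantum groups, \emph{J. Operator Theory} 66 (2011).
\bibitem{DC3} K. De Commer, On a correspondence between $SU_q(2)$, $\widetilde E_q(2)$ and $\widetilde{SU}_q(1,1)$, \emph{Comm. Math. Phys.} 304 (2011).
\bibitem{DC4} K. De Commer, Representation theory of quantized enveloping algebras with interpolating real structure, arXiv:1307.3642.
\bibitem{DC5} K. De Commer, Invariant quantum measure on $q$-deformed twisted adjoint orbits, arXiv:2001.11734.
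\bibitem{DJM} K. De Commer, G. Janssens and W. Malfait, Haar measure for totally positive split real semisimple quantum groups of classical type, arXiv:2610.13213.
\bibitem{DMN} K. De Commer, R. Martos and R. Nest, Projective representation theory for compact quantum groups and the quantum Baum--Connes assembly map, arXiv:2112.04365.
\bibitem{DCY} K. De Commer and M. Yamashita, Tannaka--Krein duality for compact quantum homogeneous spaces II, arXiv:1212.3413.
\bibitem{HL} E. Hawkins and G. Landi, Fredholm modules for quantum Euclidean spheres, \emph{J. Geom. Phys.} 49 (2004).
\bibitem{KK} E. Koelink and J. Kustermans, A locally compact quantum group analogue of the normalizer of $SU(1,1)$ in $SL(2,\C)$, \emph{Comm. Math. Phys.} 233 (2003).
\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, SMF, 2013.
\bibitem{Tom1} R. Tomatsu, Compact quantum ergodic systems, \emph{J. Funct. Anal.} 254 (2008).
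\bibitem{Tom2} R. Tomatsu, Product type actions of $G_q$, arXiv:1302.2335.
\bibitem{Wor} S.L. Woronowicz, Unbounded elements affiliated with C$^*$-algebras and non-compact quantum groups, \emph{Comm. Math. Phys.} 136 (1991).
\end{thebibliography}

\end{document}
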